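\documentclass[a4paper,11pt,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\hh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\nn}{\mathsf n}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Singular symmetry extensions of the Poincar\'e algebra\\
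for scalar second-order equations\par}

\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We study the class of all scalar second-order partial differential equations
with nondegenerate symbol that are invariant under the Poincar\'e or Euclidean group
in dimension $n\geqslant4$.
We find every equation in this class whose contact symmetry algebra
does not contain the Poincar\'e algebra as an ideal,
that is, every exception to the classical analogue of the Coleman--Mandula theorem.
Locally and up to equivalence, the exceptions form nine explicit families.
We do not assume a Lagrangian, an invariant vacuum, a finite-dimensional symmetry algebra
or polynomial dependence of the symmetries on the coordinates.
Outside the linear case, we also place each symmetry algebra in an explicit algebra of vector fields.
It follows that, apart from the linear Klein--Gordon equations and one family of Christoffel type,
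all symmetries are at most quadratic in the coordinates and have spin at most two.
The proof separates regular from singular symmetry extensions
and applies furcate splitting to the isotropy algebra of the equation.
\par}\vspace{4mm}

\section{Introduction}

By the Coleman--Mandula theorem~\cite{CM}, the symmetries of a nontrivial relativistic scattering matrix
cannot mix with the Poincar\'e algebra.
Classical field equations obey no such rule.
Conformally invariant wave equations, the Dirac--Born--Infeld (DBI) equation,
Galileon equations and the special Galileon~\cite{HJ}
all have symmetries that do not normalize the Poincar\'e algebra.
In Euclidean signature, the same is true of the Yamabe, minimal hypersurface,
Monge--Amp\`ere and special Lagrangian equations.
It is natural to ask for the complete list of such equations.

In this paper we answer this question for the class~$\mathcal P$ of scalar second-order equations
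with nondegenerate symbol that are invariant under the full isometry group of~$V=\mathbb R^n$, $n\geqslant4$.
The scalar product on~$V$ has arbitrary signature,
and we call the isometry algebra~$\pp$ the Poincar\'e algebra in all signatures.
With $p=Du$ and $H=D^2u$, a typical member of the class is
\begin{equation}\label{eq:class}
F\big(u,\ \tr H,\dots,\tr H^n,\ p^2,\ p\cdot Hp,\dots,p\cdot H^{n-1}p\big)=0,
\end{equation}
see~\cite{FY}. The arbitrary element thus has $2n+1$ arguments.
We work with contact symmetries, since the special Galileon symmetry is not a point symmetry.

Much is known when the larger algebra is prescribed in advance.
Equations invariant under the similitude and conformal algebras were described in~\cite{FY,LL,RW},
and equations invariant under simple groups acting on homogeneous contact manifolds were studied in~\cite{AGMM}.
When the algebra is unknown, the strongest results that we know come from effective field theory.
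Soft limits of amplitudes~\cite{CKNST} and the coset construction~\cite{BB,RSW}
single out the Galileon, DBI, conformal and special Galileon algebras.
These works treat a Goldstone field near a Poincar\'e-invariant vacuum.
Pajer and Stefanyszyn~\cite{PS} and Grall, Jazayeri and Pajer~\cite{GJP} removed the assumption on the vacuum.
They classified the symmetric Lagrangians of the forms $P(p^2)$ and $P(u,p^2)$, respectively,
assuming that the symmetries are polynomial in the coordinates.
Theories with higher derivatives were left open in~\cite{PS}.
To our knowledge, no classification has been available for the entire class~$\mathcal P$.

The class~$\mathcal P$ is not normalized.
For example, the Legendre transformation maps the equations $F(H)=0$ to equations of the same form
but does not preserve~$\pp$.
We therefore follow the approach to non-normalized classes
proposed by Vaneeva, Bihlo and Popovych~\cite{VBP} for (1+1)-dimensional wave and elliptic equations.
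Their idea is to distinguish \emph{regular} symmetry extensions, which come from the equivalence algebra,
from \emph{singular} ones, which do not.
The sources of singular extensions are located by furcate splitting~\cite{NP}
and are brought to normal forms by the equivalence group.
For the class~$\mathcal P$, the singular extensions are exactly the exceptions that we want to list.

Furcate splitting branches on the number of independent constraints
that the symmetries impose on the arbitrary element.
These constraints cannot be handled one by one for a function of $2n+1$ arguments.
We group them into modules over the orthogonal group and count modules instead.
Only two multiplicities turn out to matter, and both are small because the symbol is nondegenerate.
Each branch then yields determining equations that no longer contain~$F$
and can be integrated for all~$n$ at once.

The paper is organized as follows.
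Section~\ref{sec:prelim} introduces adapted coordinates,
and Section~\ref{sec:equiv} describes the equivalence group and the equivalence algebra.
The splitting of the determining equations is carried out in Section~\ref{sec:det}.
The classification is stated in Section~\ref{sec:results}
and proved in Sections~\ref{sec:A0}--\ref{sec:semisimple}.
In Section~\ref{sec:conclusion} we compare it with earlier lists and say what remains open.

\section{Preliminary study of the class}\label{sec:prelim}

An equation from~$\mathcal P$ is a real-analytic hypersurface~$\EE$ in the second jet space
that is invariant under ${\rm O}(V)\ltimes V$ and whose symbol is nondegenerate at each point.
For a point~$o$ of the first jet space, let $\g$ be the Lie algebra of germs at~$o$
of analytic contact vector fields whose prolongations are tangent to~$\EE$.
All statements are local and concern \emph{generic} points~$o$.
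This means that we pass to a smaller open set whenever a nonzero function has to be nonvanishing
or a rank has to be constant.

After changing the sign of the scalar product if necessary, we have $p^2>0$. Put
\[
t=u,\quad r=1/|p|,\quad \om=rp,\quad h=x\cdot\om,\quad z=x-h\om,\quad m=n-1\geqslant3.
\]
The vector~$\om$ runs through the quadric $\Sp=\{\om^2=1\}$,
whose connection and Laplacian are denoted by~$\nabla$ and~$\Delta$.
We write $E=\om^\perp=T_\om\Sp$, and $v^\perp$ is the projection of $v\in V$ to~$E$.
For a bilinear form on~$E$ or~$V$, the subscript~0 denotes the trace-free symmetric part.
Let $\Sigma$ be the $(t,r)$-plane with the 1-form $\pi=r\,dt$.
On $V\times\Sp\times\Sigma$ the contact form is
\[
\theta=\om\cdot dx-\pi=-r(du-p\cdot dx)=dh-z\cdot d\om-r\,dt .
\]
Hence $z=\nabla h$ and $r=h_t$, where $h(\om,t)$ is the support function of the level set $u=t$.

On the contact hyperplane $C=\ker\theta$ we use the linear coordinates
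$y=d\om$, $q=(dx)^\perp$, $dt$ and~$dr$, in which $d\theta=y\wedge q+dt\wedge dr$.
Second jets are Lagrangian planes in~$C$. The second jet of~$h$ is the plane
\[
q=Ry+\nabla h_t\,dt,\qquad dr=\nabla h_t\cdot y+h_{tt}\,dt,\qquad R:=\nabla^2h+hI .
\]
If $H_E$ denotes the restriction of~$H$ to~$E$, then
\[
R=|p|H_E^{-1},\qquad \nabla h_t=-rH_E^{-1}(H\om)^\perp,\qquad h_{tt}=-r/H^{-1}(p,p).
\]

For a function $W(x,\om,t,r)$, let $YW\in E$ be its gradient in~$\om$ at fixed~$x$,
let $QW=(\p W)^\perp$, where $\p$ is the gradient in~$x$, and put
\[
N=\om\cdot\p,\qquad T=\p_t+rN,\qquad \delta W=(TW)\,dt+W_r\,dr=d_\Sigma W+(NW)\pi .
\]
Repeated derivatives are covariant in~$\om$.
We identify a contact vector field~$X$ with its characteristic $W=\theta(X)$. Then
\begin{gather}
X_W=WN+YW\cdot Q-QW\cdot Y-W_rT+(TW)\p_r,\nonumber\\
\{W,W'\}=W\,NW'-W'NW+YW\cdot QW'-QW\cdot YW'+\frac{\delta W\wedge\delta W'}{dt\wedge dr}.\label{eq:bracket}
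\end{gather}
Up to sign, the usual characteristic in the variables $(x,u,p)$ is $\WW=W/r$.
The algebra~$\pp$ is spanned by the translations $v\cdot\om$ and the rotations
$\Omega_{vw}=(v\cdot\om)(w\cdot x)-(w\cdot\om)(v\cdot x)$.
Since $\{v\cdot\om,W\}=\p_vW$, \emph{the $x$-derivatives of a symmetry are symmetries}.
As in~\cite{CM,PS}, this fact will be used repeatedly.

\section{Equivalence group and equivalence algebra}\label{sec:equiv}

As the equivalence group~$G^\sim$ we take the pseudogroup of contact transformations that normalize~$\pp$.
It contains the transformations
\begin{equation}\label{eq:equiv}
\tilde x=cx+\lambda(t,r)\om,\qquad \tilde\om=\om,\qquad \tilde r\,d\tilde t=c\pi+d\lambda,
\end{equation}
where $c\ne0$ is a constant and $(\tilde t,\tilde r)$ are coordinates on~$\Sigma$.
They commute with ${\rm O}(V)$ and preserve the class~$\mathcal P$.
Those with $c=1$ are the dualities of de~Rham and Tolley~\cite{dRT}.
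Under~\eqref{eq:equiv} we have $\tilde y=y$ and $\tilde q=cq+\lambda y$. We use two gauges.
\begin{itemize}\itemsep=0ex
\item[(G1)] The function $\lambda$ can be prescribed. Then $\tilde t$ and $\tilde r$ exist by Darboux's theorem.
\item[(G2)] Any nonconstant function on~$\Sigma$ can be taken as~$\tilde t$.
Indeed, choose $\tilde r>0$ with $d\tilde r\wedge d\tilde t=d\pi$ and find $\lambda$ by the Poincar\'e lemma.
\end{itemize}

\begin{proposition}
The equivalence algebra, i.e., the normalizer of~$\pp$, is
$\g^\sim=\pp+\langle h,\,w(t,r)\rangle$, where $w$ is an arbitrary function.
\end{proposition}

\begin{proof}
By the Whitehead and Schur lemmas, a derivation of~$\pp$ is the sum of an inner derivation
and a multiple of the dilation, whose characteristic is~$h$.
A characteristic commuting with~$\pp$ is constant on the orbits of~$\pp$, so it is a function on~$\Sigma$.
\end{proof}

Following~\cite{VBP}, we call $\g$ \emph{regular} if $\g\subseteq\g^\sim$ and \emph{singular} otherwise.
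Thus $\g$ is singular if and only if $\pp$ is not an ideal of~$\g$.
The next statement shows that the failure of normalization is confined to the singular equations.

\begin{proposition}\label{pro:regular}
If the algebra~$\g$ of~$\EE$ is regular, then any contact transformation~$\Phi$
of~$\EE$ to an equation from~$\mathcal P$ belongs to~$G^\sim$.
\end{proposition}

\begin{proof}
The pullback~$\tilde\pp$ of~$\pp$ by~$\Phi$ lies in~$\g^\sim$.
The algebra~$\g^\sim$ projects to~$\Sigma$ with kernel $\pp+\langle1\rangle$.
The isotropy subalgebra~$\tilde{\mathfrak k}$ of~$\tilde\pp$ at a generic point is semisimple,
and its nontrivial irreducible submodules in~$C$ have dimension $m\geqslant3$.
It therefore acts trivially on the two-dimensional quotient $T\Sigma$ of~$C$.
Being semisimple, it then acts trivially on~$\Sigma$.
Since $\tilde{\mathfrak k}$ generates $\tilde\pp$ as an ideal, we get $\tilde\pp\subseteq\pp+\langle1\rangle$.
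The algebra~$\tilde\pp$ is perfect, and so $\tilde\pp=\pp$.
\end{proof}

\section{Determining equations for contact symmetries}\label{sec:det}

We view the fibre of~$\EE$ over~$o$ as a hypersurface in the Lagrangian Grassmannian of~$C$, cf.~\cite{GMM}.
If $X_W$ vanishes at~$o$, the second derivatives of~$W$ along~$C$ define a quadratic form~$W''$ on~$C$.
By the prolongation formula, the prolonged field at a Lagrangian plane~$L$ is, up to sign, $W''|_L\in S^2L^*$.
The forms~$W''$ of the symmetries vanishing at~$o$ make up a Lie algebra~$\hh$ under the Poisson bracket.
The symbol of~$\EE$ at~$L$ annihilates $\hh|_L$.

Let $\ell$ be a nonzero linear combination of $y$ and~$q$, and let $\mu\ne0$ be a covector on~$\Sigma$.
The planes on which $(\ell,\mu)$ are not coordinates form a hypersurface with conormal of rank one.
The fibre of~$\EE$ is not contained in this hypersurface, so we can use any such chart.
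Nondegeneracy of the symbol gives two restrictions:
\begin{itemize}\itemsep=0ex
\item[(N1)] $\hh$ does not contain all the products $(v\cdot\ell)(w\cdot\ell)$, $v,w\in E$;
\item[(N2)] $\hh$ does not contain $\mu^2$ together with all the products $(v\cdot y)\mu$, $v\in E$.
\end{itemize}
In the first case the symbol would have an isotropic subspace of dimension $m>n/2$,
and in the second case $\mu$ would lie in its kernel.

The stabilizer of~$o$ in the isometry group is $K={\rm O}(E)$, and $\hh$ is $K$-invariant.
The space $S^2C^*$ is the sum of three copies of $S_0^2E$, four copies of~$E$,
one copy of $\Lambda^2E$ and a trivial module.
The types occurring here are absolutely irreducible and pairwise non-isomorphic.
For a symmetric form~$S$ on~$E$ and $v\in E$, put
\begin{gather*}
\alpha[S]=\alpha_0S(y,y)+2\alpha_1S(y,q)+\alpha_2S(q,q)
\quad\mbox{if}\quad\alpha=\alpha_0y^2+2\alpha_1yq+\alpha_2q^2,\\
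\beta[v]=(v\cdot y)\mu_1+(v\cdot q)\mu_2
\quad\mbox{if}\quad\beta=y\mu_1+q\mu_2,\quad\mu_1,\mu_2\in T^*\Sigma .
\end{gather*}
The isotypic components of~$\hh$ of the types $S_0^2E$ and~$E$ are $S_0^2E\otimes A$ and $E\otimes B$,
where $A$ is a space of forms~$\alpha$ and $B$ is a space of forms~$\beta$.
These spaces depend only on $(t,r)$.
The \emph{rank} of~$\beta$ is the dimension of $\langle\mu_1,\mu_2\rangle$.

\begin{lemma}\label{lem:AB}
{\rm(a)} $\dim A\leqslant1$.

{\rm(b)} $B$ contains no subspace of the form $\langle y\mu,q\mu\rangle$ or $\langle\ell\,dt,\ell\,dr\rangle$.

{\rm(c)} $\{A,B\}\subseteq B$.

{\rm(d)} If $A=0$, then $\dim B\leqslant1$.
\end{lemma}

\begin{proof}
(a) We have $\{\alpha[S],\alpha'[S]\}=\{\alpha,\alpha'\}[S^2]$.
Since $m\geqslant3$, the squares of trace-free self-adjoint operators span all self-adjoint operators.
Hence $A$ is a subalgebra of $\sll(2,\mathbb R)$, and $\hh\supseteq S^2E\otimes\{A,A\}$.
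If $\dim A\geqslant2$, then $\{A,A\}$ contains a square~$\ell^2$, contrary to~(N1).

(b) The brackets $\{(v\cdot y)\mu,(v\cdot q)\mu\}=v^2\mu^2$ and
$\{(v\cdot\ell)dt,(w\cdot\ell)dr\}=(v\cdot\ell)(w\cdot\ell)$ would contradict (N2) and (N1), respectively.

(c) This follows from $\{\alpha[S],\beta[v]\}=\{\alpha,\beta\}[Sv]$.

(d) The $S_0^2E$-component of $\{\beta[v],\beta'[v]\}$ shows that
\[
\{\mu_1,\mu_1'\}y^2+\big(\{\mu_1,\mu_2'\}+\{\mu_2,\mu_1'\}\big)yq+\{\mu_2,\mu_2'\}q^2\in A
\quad\mbox{for}\quad\beta,\beta'\in B.
\]
If $\beta$ has rank two, this form vanishes only for $\beta'\in\langle\beta\rangle$.
If all elements of~$B$ have rank at most one, then any plane in~$B$ is of a form excluded in~(b).
\end{proof}

We now pass from the isotropy algebra to all symmetries. Define the covariant operators
\begin{gather*}
\mathsf A(W)=(YYW)_0(y,y)+2(YQW)_0(y,q)+(QQW)_0(q,q),\\
\mathsf B(W)=(y\cdot Y+q\cdot Q)\,\delta W .
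\end{gather*}

\begin{lemma}\label{lem:det}
Every $W\in\g$ satisfies the determining equations
\begin{equation}\label{eq:det}
\mathsf A(W)\in S_0^2E\otimes A,\qquad \mathsf B(W)\in E\otimes B .
\end{equation}
The values of $\mathsf A$ and $\mathsf B$ on~$\g$ span these spaces.
In particular, $A$ and $B$ are analytic vector bundles near a generic point.
\end{lemma}

\begin{proof}
If $X_W(o)=0$, then $\mathsf A(W)$ and $2\mathsf B(W)$ are the corresponding isotypic components of~$W''$.
This proves~\eqref{eq:det} for such~$W$ and also the spanning property.
Both operators vanish on~$\pp$, and $\pp$ is transitive on $V\times\Sp$.
For a general~$W$ we may therefore assume that $X_W(o)$ is tangent to~$\Sigma$ and thus fixed by~$K$.
Then $kW-W$ vanishes at~$o$ for every $k\in K$.
Hence $\mathsf A(W)$ and $\mathsf B(W)$ are $K$-invariant modulo the stated subspaces.
The quotient modules have no nonzero invariants, which gives~\eqref{eq:det}.
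\end{proof}

The operator~$\mathsf A$ contains no derivatives in $t$ and~$r$.
To describe its kernel, for a triple $\nn=(a,b,k)$ of functions on~$\Sigma$ we put
\[
\nn[v]=a\,v\cdot\om+b\,v\cdot x+k\,(2h\,v\cdot x-x^2\,v\cdot\om),\qquad v\in V.
\]

\begin{lemma}\label{lem:kernel}
{\rm(a)} $(YYW)_0=0$ if and only if $W=\phi+\xi\cdot\om$ with $\phi$ and $\xi$ independent of~$\om$.
In this case $(YQW)_0=0$ if and only if $\xi$ is a conformal Killing field in~$x$,
and then $\mathsf A(W)=(\p^2\phi|_E)_0(q,q)$.

{\rm(b)} $\mathsf A(W)=0$ if and only if $W$ is a sum of terms
\begin{equation}\label{eq:ansatz}
c_0+c_1h+c_2x^2,\qquad \nn[v],\qquad f\,\Omega_{vw},
\end{equation}
where $c_0$, $c_1$, $c_2$, $f$ and the entries of~$\nn$ are functions on~$\Sigma$.
\end{lemma}

\begin{proof}
The functions on~$\Sp$ with pure-trace Hessian are the affine ones.
For $W=\phi+\xi\cdot\om$ we have
\[
(YQW)_0=(\p\xi|_E)_0,\qquad (QQW)_0=\big((\p^2\phi+\om\cdot\p^2\xi)|_E\big)_0 .
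\]
A symmetric form on~$V$ that is pure trace on~$E$ for an open set of~$\om$ is pure trace on~$V$.
By Liouville's theorem, a conformal Killing field is the sum of a translation, a rotation,
a dilation and a special conformal field. For these fields $(\om\cdot\p^2\xi|_E)_0=0$.
Finally, $(\p^2\phi)_0=0$ means that $\phi$ is a combination of $1$, $v\cdot x$ and~$x^2$.
\end{proof}

\begin{remark}\label{rem:split}
Choose~$o$ with $x=0$. Then $\g$ is a module over the pair $(\so(V),K)$.
The modules $\mathbb R$, $V$, $\Lambda^2V$ and $S^2_0V$ over this pair
are absolutely irreducible and pairwise non-isomorphic. For $n=4$ this uses the reflections in~$K$.
Consequently, if a symmetry is a sum of terms of these types with coefficients depending on $(t,r)$,
then its isotypic components are symmetries, and each component is a sum of members of full multiplets in~$\g$.
For example, a symmetry of vector type is a sum of terms $\nn[v]$
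such that $\nn[v']\in\g$ for all $v'\in V$.
\end{remark}

\section{Results of the classification}\label{sec:results}

\begin{theorem}\label{thm:list}
The contact symmetry algebra of an equation from the class~$\mathcal P$ is singular at a generic point
if and only if the equation is locally $G^\sim$-equivalent to one of those in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.45}
{\centering
\caption{Equations from the class $\mathcal P$ with singular symmetry extensions}\label{tab}
\vspace{1ex}
\begin{tabular}{|c|l|l|l|}
\hline
N & Equation & Singular characteristics $\WW$ & Type\\
\hline
1 & $F(H)=0$ & $v\cdot x$ & Galileon\\
2 & $F(\mathcal K)=0$ & $v\cdot x+\ve u\,v\cdot p$ & flat DBI\\
3 & $F(\mathcal K')=0$ & $2(v\cdot x)(x\cdot p-u)-(x^2+\ve u^2)v\cdot p$ & curved DBI\\
\hline
4 & $F\big(u,\,(H_E+H(\om,\om)I)/p^2\big)=0$ & $2(v\cdot x)(x\cdot p)-x^2v\cdot p$ & conformal\\
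5 & $F(t,\,R,\,h_{tt})=0$ & $u\,v\cdot p$ & Galilei\\
6 & $F(t,\,h_tR_0,\,h_{tt}/h_t)=0$ & $|p|\,v\cdot x$ & Laguerre\\
\hline
7 & $F\big(u,\,\det H,\,H^{-1}(p,p)\big)=0$ & $S(x,p)$ & equiaffine\\
8 & $F\big(t,\,h_t,\,\tr R,\,(\nabla h_t)^2,\,h_{tt}\big)=0$ & $\gamma(p)$ & Christoffel\\
9 & $\Box u=\pm u$ & $\phi(x)$ with $\Box\phi=\pm\phi$ & linear\\
\hline
\end{tabular}\\[2ex]}
Here $\ve=\pm1$, $v$ runs through~$V$, and $S$ runs through the trace-free symmetric forms on~$V$.
The function~$\gamma$ is any local solution of $\Box\gamma=0$ that is homogeneous of degree one.
The operators $\mathcal K$ and~$\mathcal K'$ are the shape operators of the graph of~$u$
in the metrics $dx^2+\ve\,du^2$ and $u^{-2}(dx^2+\ve\,du^2)$, respectively.
The notation $F(\dots)=0$ stands for a hypersurface in the space of the listed arguments
that is invariant under orthogonal conjugation of the matrix argument.
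\end{table}

All the families contain equations with nondegenerate symbol.
Examples for Cases 4--8 are the $n$-Laplace equation, $h_{tt}=\det R$,
$h_{tt}=h_t^3\tr R_0^2$, $\det H=f(u)$ and $h_{tt}=(\tr R)^2$.

The next theorem locates the whole symmetry algebra.
In it $\tau$, $\sigma$, $w$ and~$a$ are arbitrary functions of~$t$,
and $\gamma$ is an arbitrary function of the indicated arguments.

\begin{theorem}\label{thm:algebras}
At a generic point, a transformation of the form~\eqref{eq:equiv}
brings any equation from~$\mathcal P$ to one of the following situations.
\begin{enumerate}\itemsep=0ex
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\item $A=B=0$ and $\g\subseteq\g^\sim$.
\item $A=0$, and $B$ is spanned by a form of rank two. The equation is in Case~1, 2 or~3,
and $\g$ lies in a Lie sphere algebra $\mathfrak l\simeq\so(V\oplus\mathbb R^4)$, which is constructed in Section~\ref{sec:A0}.
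\item $A=0$ and $B=\langle q\,dt\rangle$. The equation is in Case~4, and
$\g\subseteq\mathfrak{conf}(V)+\langle\tau r\rangle$.
\item $A=0$ and $B=\langle y\,dt\rangle$. The equation is in Case~5 or~6, and
\[\g\subseteq\so(V)+\langle\tau r,\ \sigma h,\ w,\ a\,v\cdot\om,\ v\cdot x\rangle.\]
\item $A=\langle y^2\rangle$. The equation is in Case~8. Either it is linear in~$h$, or
\[\g\subseteq\g^\sim+\langle\gamma(\om)\rangle,\quad\mbox{or}\quad
\g\subseteq\so(V)+\langle\tau r,\ \sigma h,\ \gamma(\om,t)\rangle.\]
\item $A=\langle q^2\rangle$. The equation is $\Box u=c_1u+c_0$ with constants $c_0$ and $c_1$.
\item $A=\langle yq\rangle$. The equation is in Case~7. Either
$\g\subseteq\sll(V)+\langle\tau r,\ \sigma h,\ a\,v\cdot\om\rangle$,
or the equation is $\det H=c$ with $\dim\g=(n+1)^2$,
or it is $u^{n+2}\det H=c$ with $\g\simeq\sll(n+1,\mathbb R)$.
\item $A=\langle q^2+\kappa y^2\rangle$ with $\kappa\ne0$. The equation is the special Galileon equation
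\begin{equation}\label{eq:sgal}
\det(I-\iota H)=c\det(I+\iota H),\qquad\iota\in\{1,\sqrt{-1}\},
\end{equation}
where $c\ne0$ is real if $\iota=1$ and $|c|=1$ otherwise.
Here $\dim\g=(n+1)^2$, and $\g$ is spanned by~$\pp$ and
$\WW=1$, $v\cdot x$, $2u-x\cdot p$, $S(x,x)-\iota^2S(p,p)$.
\end{enumerate}
\end{theorem}

For $\iota=\sqrt{-1}$, equation~\eqref{eq:sgal} is the special Lagrangian equation; see~\cite{Wa} for both values of~$\iota$.
Theorem~\ref{thm:algebras} gives the ``only if'' part of Theorem~\ref{thm:list},
because the equations in~(f) and~(h) belong to Case~1 or are equivalent to Case~9.
The ``if'' part holds because the characteristics in Table~\ref{tab} do not lie in~$\g^\sim$.
That they are symmetries is obvious in Case~9 and is checked below in the other cases.
Inspection of the algebras in Theorem~\ref{thm:algebras} also gives the following statement.

\begin{corollary}\label{cor:spin}
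Suppose that an equation from~$\mathcal P$ is $G^\sim$-equivalent
neither to Case~8 nor to an equation $\Box u=c_1u+c_0$.
Then all its contact symmetries at a generic point are polynomials in~$x$ of degree at most two.
The module $\g/\pp$ is a sum of scalars, vectors and at most one copy of~$S_0^2V$.
The last summand occurs exactly for the equations equivalent to Case~7 or to~\eqref{eq:sgal}.
\end{corollary}

We prove Theorem~\ref{thm:algebras} by splitting with respect to~$A$.
By Lemma~\ref{lem:AB}(a) and the gauge~(G1), either $A=0$ or $A$ is spanned by one of the forms
$y^2$, $q^2$, $yq$ and $q^2+\kappa(t,r)y^2$ with $\kappa\ne0$.
The first two forms are nilpotent elements of $\sll(2,\mathbb R)$, and the last two are semisimple.

\section{Extensions by vector generators}\label{sec:A0}

Throughout this section $A=0$, so that $\dim B\leqslant1$.
By Lemma~\ref{lem:kernel} and Remark~\ref{rem:split},
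the algebra~$\g$ is the sum of its scalar, vector and bivector parts, which have the forms~\eqref{eq:ansatz}.
Let $\NN$ be the space of triples~$\nn$ with $\nn[v]\in\g$ for all~$v$.
At $x=0$ we have $\mathsf B(\nn[v])=\beta(\nn)[v^\perp]$, where
\begin{equation}\label{eq:beta}
\beta(\nn)=y\mu_1+q\mu_2,\qquad\mu_1=da+b\pi,\qquad\mu_2=db+2k\pi .
\end{equation}

Suppose that $f\Omega_{vw}\in\g$ for all $v$ and~$w$.
Evaluating~$\mathsf B$ at $x=0$ on these symmetries and on their $x$-derivatives gives $q\,df\in B$ and $y\,df\in B$.
By Lemma~\ref{lem:AB}(b), $f$ is constant. Hence the bivector part of~$\g$ is~$\so(V)$.
Next,
\begin{equation}\label{eq:derivs}
\p_w\nn[v]=(v\cdot w)(b+2kh)-2k\Omega_{vw},\qquad
\p_v(c_0+c_1h+c_2x^2)=(c_1,2c_2,0)[v].
\end{equation}
The first formula shows that $k$ is constant for every $\nn\in\NN$.
The operator~$\mathsf B$ vanishes at $x=0$ on scalars and rotations, so $B$ is spanned by the forms $\beta(\nn)$.

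If $\beta(\nn)=0$, then $d\pi\ne0$ successively gives $k=0$, $b=0$ and $da=0$, so $\nn[v]$ is a translation.
For $B=0$, the second formula in~\eqref{eq:derivs} then shows that $c_2=0$ and $c_1$ is constant.
This is item~(a) of Theorem~\ref{thm:algebras}. From now on $B\ne0$.

\begin{lemma}\label{lem:six}
Let $\nn\in\NN$ and $\beta(\nn)\ne0$.
Up to scaling, adding a translation and the transformations~\eqref{eq:equiv}, the triple~$\nn$ is one of
\[
(0,r,0),\quad(\ve t,r,0),\quad(-\ve t^2,-2rt,1),\quad(0,0,1),\quad(t,0,0),\quad(0,1,0).
\]
These are the generators in Cases 1--6 of Table~\ref{tab}, in this order.
\end{lemma}

\begin{proof}
The bracket $\{\nn[v],\nn[w]\}$ is skew-symmetric in $v$ and~$w$,
so it equals $\kappa\Omega_{vw}$ for a constant~$\kappa$.
We compute the terms of~\eqref{eq:bracket} that are linear in~$x$.
The terms with~$N$ give $(2ak-b^2)\Omega_{vw}$, those with $Y$ and~$Q$ give $2ak\,\Omega_{vw}$,
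and the last term gives $\Omega_{vw}\,\mu_1\wedge\mu_2/(dt\wedge dr)$.
Since $d\pi=-dt\wedge dr$, we obtain
\begin{equation}\label{eq:closure}
(da+b\pi)\wedge(db+2k\pi)=-(b^2-4ak+\kappa)\,d\pi .
\end{equation}
The substitution $x\to x+\lambda\om$ replaces $(a,b,k)$ by $(a+\lambda b+\lambda^2k,\,b+2\lambda k,\,k)$
and preserves $b^2-4ak$.

\medskip\noindent{\bf1.} If $k=b=0$, then $a$ is nonconstant, and (G2) gives $\nn=(t,0,0)$.

\medskip\noindent{\bf2.} Let $k=0$ and $b\ne0$. By~(G1) we set $a=0$.
If $b$ is constant, we scale it to get $\nn=(0,1,0)$.
Otherwise we scale $\nn$ so that $b>0$ and $\kappa\in\{0,\pm1\}$.
Equation~\eqref{eq:closure} now says that $|b^2+\kappa|^{-1/2}\pi$ is closed.
Hence $\pi=|b^2+\kappa|^{1/2}dt'$ in some coordinates $(t',b)$ on~$\Sigma$.
Up to equivalence, the germ of~$\nn$ is therefore determined by~$\kappa$ and the value of~$b$ at the base point.
The triple $(\kappa t,r,0)$ satisfies~\eqref{eq:closure} with the same~$\kappa$ and realizes every positive value of~$b$.

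\medskip\noindent{\bf3.} Let $k\ne0$. We scale $k$ to~1, set $b=0$ by~(G1),
and add a constant to~$a$ to make $\kappa=0$.
Equation~\eqref{eq:closure} becomes $da\wedge\pi=2a\,d\pi$.
Either $a=0$ and $\nn=(0,0,1)$, or $\pi=|a|^{1/2}dt'$ in some coordinates $(t',a)$.
In the latter case the germ is determined by the nonzero value of $b^2-4ak$ at the base point.
The triples $(-\ve t^2,-2rt,1)$ satisfy~\eqref{eq:closure} with $\kappa=0$,
and for them $b^2-4ak=4t^2(r^2+\ve)$ takes all nonzero values.
\end{proof}

Next we find the invariant equations.
In Cases 1--3, the generators and~$\pp$ generate the Galileon algebra
and the isometry algebras of the two metrics in Table~\ref{tab}.
Each of these algebras is locally transitive on first jets.
Its isotropy algebra is orthogonal and acts by conjugation on $H$, $\mathcal K$ or~$\mathcal K'$, respectively.

In Case~4, the dilation scales $p$ and~$H$ with weights one and two.
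At $x=0$ the special conformal fields shift~$H$ by $v\otimes p+p\otimes v-(v\cdot p)I$.
In Case~5, the transformations $h\mapsto h+t\,v\cdot\om$ shift $h_t$ and $\nabla h_t$ arbitrarily
and preserve $R$ and~$h_{tt}$.
In Case~6, the algebra contains $W=1$, which adds multiples of~$I$ to~$R$.
At $x=0$ the field $W=v\cdot x$ shifts $\nabla h_t$ by $h_tv$ if $v\in E$.
For $v=\om$ it scales $h_t$, $h_{tt}$ and~$R$ with weights $1$, $1$ and~$-1$.
In each case the invariant equations are exactly those in Table~\ref{tab}.

It remains to bound~$\g$. For a function~$w$ on~$\Sigma$, formula~\eqref{eq:bracket} gives
\begin{equation}\label{eq:wn}
\{w,\nn[v]\}=\big(wb+\mu_1(\zeta_w),\ 2kw+\mu_2(\zeta_w),\ 0\big)[v],
\qquad\zeta_w=w_t\p_r-w_r\p_t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}{\rm(c)}]
In Case~4 we have $B=\langle q\,dt\rangle$.
Every element of~$\NN$ thus satisfies $b_r=0$ and $da=-br\,dt$, so $b=0$ and $a$ is constant.
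By~\eqref{eq:derivs}, any scalar symmetry is $w+c_1h$ with constant~$c_1$, and $h\in\g$.
Formula~\eqref{eq:wn} with $\nn=(0,0,1)$ gives $w=rw_r$, that is, $w=\tau(t)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}{\rm(d)}]
In Cases 5 and~6 we have $B=\langle y\,dt\rangle$.
By~\eqref{eq:beta}, every element of~$\NN$ has the form $(a(t),b,0)$ with constant~$b$.
A scalar symmetry~$W$ therefore has $c_1=c_1(t)$ and constant~$c_2$.
The bracket $\{W,\p_vW\}$ is a vector symmetry with $k=-2c_2^2$, so $c_2=0$.
Further, $\{c_1h,\nn[v]\}=-c_1a\,v\cdot\om$ for $\nn\in\NN$.
Hence the first entry of~\eqref{eq:wn} with $w=c_0$ does not depend on~$r$.
This entry is $-w_r$ for $\nn=(t,0,0)$ and $w-rw_r$ for $\nn=(0,1,0)$.
In both cases $c_0$ is affine in~$r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}{\rm(b)}]
We allow $\ve=0$ for Case~1. In Cases 1--3, the space~$B$ is spanned by
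\[
\beta_\ve=(r^2+\ve)\,y\,dt+q\,dr .
\]
We first construct~$\mathfrak l$, using Lie's model of oriented spheres~\cite{Ce}.
Near a point with $r^2+\ve\ne0$, choose a plane~$\Pi$ with a nondegenerate scalar product,
a vector $f\in\Pi$ and a curve $j(r)\in\Pi$ such that $f^2=\ve$, $j^2=-1$ and $f\cdot j=-r$.
Let $\mathbb R^4=\Pi\oplus\langle e_+,e_-\rangle$, where $e_\pm^2=0$ and $e_+\cdot e_-=1$. The vectors
\[
\mathbf x=x+tf+e_--\tfrac12(x^2+\ve t^2)e_+,\qquad \mathbf p=\om+j+(rt-h)e_+
\]
span an isotropic plane in $V\oplus\mathbb R^4$, and $\mathbf p\cdot d\mathbf x=\theta$.
This identifies the first jet space locally with the contact manifold of isotropic planes.
An element $\Lambda$ of $\mathfrak l=\so(V\oplus\mathbb R^4)$ acts with the characteristic $\mathbf p\cdot\Lambda\mathbf x$.

The vector part of~$\mathfrak l$ is $V\otimes\mathbb R^4$.
The vectors $e_+$, $2e_-$ and $e\in\Pi$ correspond to the triples
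\[
(1,0,0),\qquad(-\ve t^2,-2rt,1),\qquad(t\,e\cdot f,\,-e\cdot j,\,0).
\]
Pairing with $f$ and~$j$ shows that $f-rj=-(r^2+\ve)j_r$.
It follows that $\beta(\nn)\in\langle\beta_\ve\rangle$ for all these triples.

Conversely, let $\beta(\nn)=\varphi\beta_\ve$, where $\varphi$ is a function and $k$ is constant.
By~\eqref{eq:beta}, we have $d\mu_1=\mu_2\wedge\pi+b\,d\pi$ and $d\mu_2=2k\,d\pi$.
Since $\beta_\ve$ has rank two, these equations express $d\varphi$ linearly in terms of $(b,k,\varphi)$.
The differentials $da$ and $db$ are expressed in the same way by~\eqref{eq:beta}.
The solution space thus has dimension at most four, and so $\NN\subseteq\mathbb R^4$.

Finally, let $W$ be a scalar symmetry.
Its $x$-derivatives correspond to a triple with $k=0$, i.e., to a vector in $e_+^\perp=\so(\mathbb R^4)e_+$.
Subtracting a scalar element of~$\mathfrak l$ leaves a function~$w$ on~$\Sigma$.
Fix $\nn\in\NN$ with $\beta(\nn)\ne0$.
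Then $\{w,\nn[v]\}=\nn'[v]$ for some $\nn'\in e_+^\perp\subset\mathbb R^4$.
The function~$w$ commutes with the rotation $\{\nn[v],\nn[v']\}$,
so the Jacobi identity gives $\nn\cdot\nn'=0$.
Hence $\nn'$ lies in the plane $\langle e_+,\nn\rangle^\perp$.
By~\eqref{eq:wn}, the differential $dw$ is determined by $w$ and~$\nn'$.
The functions~$w$ with these properties thus form a space of dimension at most three.
This space contains the three-dimensional stabilizer of~$e_+$ in $\so(\mathbb R^4)$.
Therefore $w\in\mathfrak l$, and $\g\subseteq\mathfrak l$.
\end{proof}

\section{Extensions of nilpotent type}\label{sec:nilpotent}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}{\rm(e)}]
Let $A=\langle y^2\rangle$. The forms $S(y,y)$ act on the fibre by shifts of~$R_0$.
Together with $K$-invariance, this puts the equation in Case~8.
Write $J=\tr R=(\Delta+m)h$. Nondegeneracy gives $F_J\ne0$.
For any equation of Case~8, a function $\gamma(\om)$ is a symmetry if and only if $(\Delta+m)\gamma=0$.
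Equivalently, its extension to~$V$ as a homogeneous function of degree one is annihilated by~$\Box$.
This justifies the entry in Table~\ref{tab}.

\medskip\noindent{\bf1.} Suppose that $B=0$, and let $W\in\g$.
By~\eqref{eq:det}, $TW$ and $W_r$ are functions on~$\Sigma$. So is $NW=[\p_r,T]W$.
Since $N$ commutes with $T$ and~$\p_r$, the function $NW$ is constant.
Modulo $\g^\sim$, we thus have $W=W_0(\om,z)$. The equation $(QQW_0)_0=0$ gives
\[
W_0=\lambda(\om)z^2+\zeta(\om)\cdot z+\gamma(\om).
\]
Then $(YQW_0)_0=(2\nabla\lambda\otimes z+\nabla\zeta)_0=0$,
so $\lambda$ is constant and $\zeta$ is a conformal Killing field on~$\Sp$.
By Liouville's theorem, $\zeta=v^\perp$ modulo rotations.
For $w\in V$ we have $\p_w^2W=2\lambda\,w^\perp\cdot w^\perp$.
If $\lambda=0$, then $\p_wW=v^\perp\cdot w^\perp$ modulo translations.
These symmetries depend only on~$\om$, whereas
\[
(\Delta+m)(v^\perp\cdot w^\perp)=(m-2)\,v\cdot w+(m+2)(v\cdot\om)(w\cdot\om).
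\]
Hence $\lambda=0$ and $v=0$, and $\g\subseteq\g^\sim+\langle\gamma(\om)\rangle$.

\medskip\noindent{\bf2.} Suppose that $B\ne0$.
By Lemma~\ref{lem:AB}(c), $B$ contains a form $y\mu\ne0$, and by~(G2) we may take $\mu=dt$.
The forms $(v\cdot y)dt$ shift $\nabla h_t$, so the equation is
$h_{tt}=f(t,r,J)$ with $f_J\ne0$.
We regard $W$ as a function of $(\om,t,h,z,r)$. The invariance criterion is
\begin{equation}\label{eq:lin}
{\rm D}_t^2W-f_r{\rm D}_tW-f_J(\Delta+m)W=0\quad\mbox{on solutions},
\end{equation}
where the derivatives are total. It is polynomial in the free quantities $R_0$ and~$\nabla h_t$.
Its quadratic terms are
\begin{equation}\label{eq:quad}
W_{zz}(\nabla h_t,\nabla h_t)-f_J\big(\tr(W_{zz}R_0^2)+2W_{zr}\cdot R_0\nabla h_t+W_{rr}(\nabla h_t)^2\big).
\end{equation}
Hence $W_{zz}=0$, $W_{zr}=0$ and $W_{rr}=0$,
i.e., $W=g+\zeta\cdot z+\tau r$ with coefficients depending on $(\om,t,h)$.
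The terms linear in $R_0$ and $\nabla h_t$ give
\[
(\nabla\zeta+z\otimes\zeta_h)_0=0,\qquad \zeta_t+r\zeta_h=f_J(\nabla\tau+\tau_hz).
\]
Thus $\zeta_h=0$, $\tau_h=0$, $\zeta$ is a conformal Killing field on~$\Sp$, and $\zeta_t=f_J\nabla\tau$.
The coefficient of~$z^2$ in~\eqref{eq:lin} then gives $g=g_1(\om,t)h+g_0(\om,t)$.

Assume that $\zeta_t\ne0$ for some symmetry. Then $f_J$ depends only on~$t$.
The symmetry $G=\p_vW=g_1\,v\cdot\om+\zeta\cdot v$ depends only on $(\om,t)$,
and $G_t\ne0$ for a suitable~$v$.
For~$G$, the criterion reads $G_{tt}=f_rG_t+f_J(\Delta+m)G$.
Hence $f_r$ also depends only on~$t$, and the equation is linear.

Otherwise $\zeta_t=0$ and $\tau=\tau(t)$ for all symmetries, and $\zeta=v^\perp$ modulo rotations.
We use $\Delta h=J-mh$ and the identity
\[
\Delta(v^\perp\cdot\nabla h)-v^\perp\cdot\nabla\Delta h=-2(v\cdot\om)\Delta h+(m-2)\,v^\perp\cdot z .
\]
The coefficient of~$z$ in~\eqref{eq:lin} gives $g_1=\sigma(t)-\frac12(m-2)\,v\cdot\om$.
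The coefficient of~$h$ then gives
\[
\sigma_{tt}-f_r\sigma_t=\tfrac12m(m+2)f_J\,v\cdot\om .
\]
The left-hand side does not depend on~$\om$, so $v=0$. This is the last alternative in~(e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}{\rm(f)}]
Let $A=\langle q^2\rangle$. By Lemma~\ref{lem:kernel}(a), every symmetry has the form $W=\phi+\xi\cdot\om$,
where $\xi$ is a conformal Killing field in~$x$.
Fix a symmetry with $(\p^2\phi)_0\ne0$. For it, $\p\phi$ is not a conformal Killing field.

If $y\mu_1+q\mu_2\in B$, then $q\mu_1\in B$ by Lemma~\ref{lem:AB}(c).
By Lemma~\ref{lem:AB}(b), all the forms~$\mu_1$ lie on one line.
On the other hand, $Y\delta W=(d_\Sigma\xi+\pi\,\p\phi)^\perp$.
If the $\mu_1$ were all annihilated by a vector field on~$\Sigma$ on which $\pi\ne0$,
then $\p\phi$ would be a conformal Killing field.
So the forms~$\mu_1$ span $\langle dt\rangle$, and Lemma~\ref{lem:AB}(b) leaves only
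\[
B=\langle q\,dt,\ \chi\,y\,dt+q\,dr\rangle,\qquad\chi=\chi(t,r)\ne0 .
\]
The second of the equations~\eqref{eq:det} becomes $\xi_r=0$ and $\xi_t+r\,\p\phi=\chi\,\p\phi_r$.

The forms $S(q,q)$ and $(v\cdot q)dt$ shift $(H_E)_0$ and $(H\om)^\perp$.
Hence the equation has the form $H(\om,\om)=f(u,p^2,\tr H_E)$,
where $f$ depends nontrivially on its last argument.
The terms of the invariance criterion that are quadratic in $(H_E)_0$ and $(H\om)^\perp$
have the same form as~\eqref{eq:quad}, and they give $\WW_{pp}=0$.
Thus $\phi=r\psi(x,t)$ and $\xi_t=(\chi-r^2)\p\psi$.
Since $\p\psi$ is not a conformal Killing field, we get $\chi=r^2$ and $\xi_t=0$.

By~\eqref{eq:beta}, the form $r^2y\,dt+q\,dr$ equals $\beta(0,r,0)$, which belongs to the Galileon algebra.
It acts on~$H$ by the rotations that mix $\om$ with~$E$.
The fibre of the equation is therefore invariant under conjugation by~$\so(V)$
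and under the shifts by $S_0^2E$, hence under all shifts by~$S_0^2V$.
So the equation is $\Box u=f(u,X)$, where $X=p^2$.
For $\WW=\psi+\xi\cdot p$ and $\sigma=(\mathop{\rm div}\xi)/n$, the criterion is
\[
\Box\psi+(2\p\psi_u+\Box\xi)\cdot p+\psi_{uu}X+(\psi_u+2\sigma)f
=\psi f_u+2f_X\big(p\cdot\p\psi+(\psi_u+\sigma)X\big).
\]
Its part linear in~$\om$ is $2\p\psi_u+\Box\xi=2f_X\p\psi$.
As $\p\psi\ne0$, the derivative~$f_X$ depends only on~$u$, and a change of~$u$ makes it zero.
Then $\psi_{uu}=0$, and both $\psi_u$ and~$\sigma$ are affine in~$x$.
The nonzero tensor $\Psi=(\p^2\psi)_0$ therefore does not depend on~$u$.
The trace-free Hessian of the criterion is $\Box\Psi=f_u\Psi$. Hence $f_u$ is constant.
\end{proof}

\section{Extensions of semisimple type}\label{sec:semisimple}

We first show that in the remaining cases the isotropy of type $S^2_0E$ comes from a tensor multiplet.

\begin{lemma}\label{lem:tensor}
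Let $A=\langle yq\rangle$ or $A=\langle q^2+\kappa y^2\rangle$ with $\kappa\ne0$.
Then there is a nonzero function~$\sigma$ on~$\Sigma$ such that, for all $S\in S_0^2V$, the algebra~$\g$ contains
\[
\sigma S(x,\om)\qquad\mbox{or}\qquad\sigma\big(S(x,x)+\kappa S(\om,\om)\big),\qquad\mbox{respectively}.
\]
\end{lemma}

\begin{proof}
We claim that $\mathsf A(W)$ is polynomial in~$x$ for every $W\in\g$.
Fix $(t,r)$, and let $e$ be a complex null vector orthogonal to~$\om$.

If $A=\langle yq\rangle$, then $(YYW)_0=(QQW)_0=0$.
Thus $Z=W$ is a function of~$x$ with values in the finite-dimensional space of affine functions on~$\Sp$,
and $\p_e^2Z=0$ at~$\om$.

In the other case $(YQW)_0=0$.
Thus $Z=QW$ is a function of~$x$ with values in the finite-dimensional space of conformal Killing fields on~$\Sp$.
The line $\om+s'e$ is a geodesic of the complexified quadric, and $e$ is parallel along it.
By~\eqref{eq:det}, the function $w(s,s')=W(x+se,\om+s'e)$ satisfies $w_{ss'}=0$ and $w_{s's'}=\kappa w_{ss}$.
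Hence $w_{sss}=0$, that is, $\p_e^2(e\cdot Z)=0$ at~$\om$.

In both cases, as $(\om,e)$ varies, we obtain a homogeneous second-order system for~$Z$ with constant coefficients.
Its symbol is injective at every nonzero complex covector,
because such a covector is nonzero on~$e$ for a dense set of pairs $(\om,e)$
and the null vectors span the complexification of~$E$.
By the Nullstellensatz, all derivatives of~$Z$ of sufficiently high order vanish.
Since $QW$ determines $\mathsf A(W)$ in view of~\eqref{eq:det}, the claim follows.

Differentiating a suitable symmetry in~$x$,
we find $W\in\g$ with $\mathsf A(W)\ne0$ and $\mathsf A(\p_vW)=0$ for all~$v$.
By Lemma~\ref{lem:kernel}, we have $W=\phi+\xi\cdot\om+\gamma$,
where $\phi$ and $\xi$ do not depend on~$\om$ and $\gamma$ does not depend on~$x$.
Moreover, $(\p^2\phi)_0$ and $(\p\xi)_0$ do not depend on~$x$.
Modulo terms of the form~\eqref{eq:ansatz}, this gives
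\[
W=S(x,x)+S'(x,\om)+\gamma
\]
with trace-free $S$ and~$S'$ depending on $(t,r)$.
If $A=\langle yq\rangle$, then~\eqref{eq:det} shows that $S=0$ and $\gamma$ is affine in~$\om$.
In the other case $S'=0$ and $\gamma-\kappa S(\om,\om)$ is affine in~$\om$.
Remark~\ref{rem:split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}{\rm(g)}]
We evaluate~$\mathsf B$ at $x=0$ on $\sigma S(x,\om)$ and on its $x$-derivatives.
This shows that $2\sigma y\pi+q\,d\sigma$ and $y\,d\sigma$ belong to~$B$.
By Lemma~\ref{lem:AB}(c), the forms $y\,dt$ and $q\,d\sigma$ belong to~$B$ separately.
By Lemma~\ref{lem:AB}(b), $\sigma$ is constant.
Hence $\g$ contains the algebra~$\sll(V)$ acting linearly on~$x$.
Its orbits on generic pairs $(p,H)$ are the components of the level sets of $\det H$ and $H^{-1}(p,p)$.
So the invariant equations are those of Case~7.

Since $(YYW)_0=0$, every symmetry has the form $\WW=\phi+\xi\cdot p$,
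where $\phi$ and $\xi$ depend on $(x,u,X)$ and $X=p^2$.
Its bracket with $S(x,p)$ must again be affine in~$\om$.
Up to affine terms and sign, this bracket is $2S(p,p)(\phi_X+\xi_X\cdot p)$.
Hence $\phi_X=0$ and $\xi_X=0$, and all symmetries are point symmetries.

The equation $(QQW)_0=0$ says that $\p_e^2\phi=0$ and $\p_e^2\xi\wedge e=0$ for all complex null vectors~$e$.
The set of vectors~$e$ for which these equalities hold for all symmetries is algebraic and $\sll(V)$-invariant.
It is therefore the whole space.
Thus $\phi$ is affine in~$x$, and $\xi$ is a projective vector field in~$x$.
We split $\g$ into $\sll(V)$-isotypic components, as in Remark~\ref{rem:split}. They have the forms
\[
\tau(u)+\sigma(u)\,x\cdot p,\qquad a(u)\,v\cdot p,\qquad f(u)\,Mx\cdot p,\qquad(v\cdot x)\big(b(u)-k(u)\,x\cdot p\big),
\]
where $M\in\sll(V)$. The first paragraph of the proof shows that $f$ is constant.
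Differentiation in~$x$ then shows that $k$ is constant.
If the last component is absent, we have the first alternative in~(g).

Suppose that it is present.
If $b=0$, then $\mathsf B(h\,v\cdot x)$ gives $q\,dt\in B$, contrary to Lemma~\ref{lem:AB}(b).
So $b\ne0$, and after scaling and a change of~$u$ we have $(b,k)=(1,0)$ or $(b,k)=(u,1)$.
The algebra generated by this multiplet, $\pp$ and~$\sll(V)$ is locally transitive on first jets,
with isotropy algebra~$\sll(V)$.
It preserves $\det H$ or $u^{n+2}\det H$, respectively.
Hence the equation is $\det H=f(u)$ with $f=c$ or $f=cu^{-n-2}$, where $c\ne0$.

For completeness, we compute the well-known algebras of these two equations.
Apply the criterion to a field $\xi\cdot\p+\phi\,\p_u$.
The terms containing $H^{-1}$ vanish if and only if the field is projective in $(x,u)$.
The remaining terms give $\xi_u=0$ and $n\phi_u-2\mathop{\rm div}\xi=\phi f_u/f$. Thus
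\begin{gather*}
\xi=a+Mx+(k\cdot x)x,\qquad\phi=c_0+b\cdot x+c_1u+(k\cdot x)u,\\
nc_1-2\tr M-(n+2)\,k\cdot x=\phi f_u/f,
\end{gather*}
with constant $a,b,k\in V$, $M\in\mathfrak{gl}(V)$ and $c_0,c_1\in\mathbb R$.
For $f=c$ we get $k=0$ and one scalar constraint, so $\dim\g=(n+1)^2$.
For $f=cu^{-n-2}$ we get $b=0$, $c_0=0$ and one scalar constraint, so $\g\simeq\sll(n+1,\mathbb R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}{\rm(h)}]
Let $W_S$ be the second multiplet in Lemma~\ref{lem:tensor}.
Its $x$-derivatives give the symmetries $\sigma\,v\cdot x$ and~$\sigma$.
By~\eqref{eq:bracket}, the bracket $\{W_S,\sigma\,v\cdot x\}$ is a polynomial in~$x$ whose quadratic part is
\[
\sigma(\sigma-r\sigma_r)\,\xi\cdot\om,\qquad\xi=S(x,x)v-2(v\cdot x)Sx .
\]
The equation $(YQW)_0=0$ holds in each degree in~$x$ separately, while $(\p\xi)_0=-2(v\cdot x)S\ne0$.
Hence $\sigma=r\sigma_r$, and after a change of~$t$ we may take $\sigma=r$.
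In the variables $(x,u,p)$, the algebra~$\g$ now contains
\[
1,\qquad v\cdot x,\qquad S(x,x)+\varkappa(u,X)S(p,p),\qquad\varkappa\ne0 .
\]
Up to sign, the brackets with the first two characteristics act as $\p_u$ and $(v\cdot x)\p_u+v\cdot\p_p$.
A symmetry that does not depend on~$x$ has $(QQW)_0=0$, hence $\mathsf A(W)=0$, and so it is affine in~$\om$.
Applying this first to $\varkappa_uS(p,p)$ and then to $v\cdot\p_p\big(\varkappa S(p,p)\big)$,
we find that $\varkappa$ is constant. A scaling of~$u$ gives $\varkappa=-\iota^2$.

Consider the linear contact transformation, real or complex, with $\tilde x=x+\iota p$
and $\tilde p$ a constant multiple of $x-\iota p$.
It maps the span of $1$, $v\cdot x$ and $v\cdot p$ to itself.
It maps the rotations and the characteristics $S(x,x)-\iota^2S(p,p)$ into~$\sll(V)$, up to complexification.
The invariant equations therefore correspond to $\det\tilde H={\rm const}$, which gives~\eqref{eq:sgal}.
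The determining equations are linear and analytic,
so complexification does not change the dimension of their solution space.
By~(g), $\dim\g=(n+1)^2$.
The symmetries listed in~(h) already span a space of this dimension.
\end{proof}

This completes the proofs of Theorems~\ref{thm:list} and~\ref{thm:algebras}.

\section{Conclusion and discussion}\label{sec:conclusion}

We have found all equations from the class~$\mathcal P$
whose contact symmetries do not normalize the Poincar\'e algebra.
By Proposition~\ref{pro:regular}, every contact transformation within the class
whose source is not equivalent to an equation in Table~\ref{tab} is an equivalence transformation.
The class thus splits into a normalized regular part and nine explicit singular families.
This is the structure that the method of~\cite{VBP} is designed to expose.

We now compare Table~\ref{tab} with earlier lists.
Cases 1--3 and equation~\eqref{eq:sgal} carry the Galileon, DBI, conformal and special Galileon algebras
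found in~\cite{BB,CKNST,RSW}.
The dilaton realization of the conformal algebra corresponds to the triple $(0,-2r,1)$.
It does not appear separately, because Lemma~\ref{lem:six} reduces it to Case~3.
This recovers the equivalence of the two realizations found in~\cite{BIK}
and places the conformally invariant equations of~\cite{LL} in Case~3.
The invariants of Case~4 go back to~\cite{FY},
and this case contains the equation of the conformal superfluid of~\cite{PS,GJP}.

Cases 5--8 do not occur as families in the classifications~\cite{BB,CKNST,GJP,PS,RSW},
although Case~7 contains the classical equiaffine Monge--Amp\`ere equations.
The abstract algebra of Case~5 is among those set aside in~\cite{BB},
since it does not lead to an inverse Higgs constraint.
Case~6 realizes a flat DBI algebra in a way that is inequivalent to Case~2,
since the corresponding forms~$\beta$ have different ranks.
Case~8 contains nonlinear equations with infinitely many local symmetries,
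which are parameterized by the solutions of a linear equation on the quadric~$\Sp$.
For all other nonlinear equations, Corollary~\ref{cor:spin} proves
the polynomial dependence on the coordinates that was assumed in~\cite{GJP,PS}.

Several questions are not settled here.
The families in Table~\ref{tab} overlap, and we have not listed all additional equivalences among them.
One example is the real transformation of~\eqref{eq:sgal} with $\iota=1$ to $\det H=c$.
We have not tabulated the subalgebras of~$\g^\sim$, or of the algebras in Theorem~\ref{thm:algebras},
that occur for special~$F$.
For the linear equations in items (e) and~(f) we refer to the classical theory~\cite{Ov}.
Degenerate symbols, such as that of the cuscuton equation~\cite{GJP,PS}, are excluded by~(N1) and~(N2).
Finally, the condition $n\geqslant4$ is used in Lemma~\ref{lem:AB}(a) and in Liouville's theorem on~$\Sp$,
so lower dimensions need a separate study.

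\end{document}
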